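\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\ind}{\operatorname{ind}}
\newcommand{\pc}{\operatorname{pc}}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Ffac}{\mathcal F}
\newcommand{\pan}{\mathrm{pan}}

\begin{document}

\title{A short proof of pancyclicity for graphs\\ perturbed by a random $F$-factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mao, Yuan and Zhou proved that the minimum-degree thresholds for Hamiltonicity
and pancyclicity of a graph perturbed by a random $K_r$-factor both equal the
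positive root of $x^r+rx-1$. We give a short proof that uses one standard
concentration inequality and three greedy steps, and relies on no earlier
Hamiltonicity theorem. The same proof gives both thresholds for a random
$F$-factor for every connected graph $F$, which answers a question of these
authors.
\end{abstract}

\section{Introduction}

A graph on $n$ vertices is \emph{Hamiltonian} if it has a cycle of length $n$,
and \emph{pancyclic} if it has cycles of all lengths from $3$ to $n$. For
$n\ge3$, minimum degree $n/2$ forces Hamiltonicity by Dirac's
theorem~\cite{Dirac52}. Bohman, Frieze and Martin~\cite{BFM03} showed that any
linear minimum degree is enough once a suitable linear number of random edges
is added. The resulting \emph{randomly perturbed graph} is Hamiltonian
\emph{with high probability} (w.h.p.), meaning with probability $1-o(1)$ as
$n\to\infty$.

Espuny D\'iaz and Gir\~ao~\cite{DG23} replaced the independent random edges by
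a random regular graph. With a random $2$-factor, even a sublinear minimum
degree suffices, and Dragani\'c and Keevash~\cite{DK25} later found the
asymptotically optimal bound for Hamiltonicity. With a random perfect matching,
the required minimum degree is $(\sqrt2-1+o(1))n$~\cite{DG23}. This note
concerns the following generalisation of the second model.

Let $F$ be a fixed connected graph with vertex set $[m]=\{1,\ldots,m\}$, where
$m\ge2$, and let $V$ be a set of $n$ vertices with $m\mid n$. Order $V$
uniformly at random and cut the ordering into $n/m$ consecutive \emph{blocks}
of size $m$. On the $i$th block place a copy $F_i$ of $F$, with the $j$th
vertex of the block in the role of $j$. The union $\Ffac$ of these copies is a
\emph{uniformly random $F$-factor}. Let $\alpha^*(F)$ be the infimum of those
$a\in[0,1]$ such that, for every fixed $\varepsilon>0$ and all graphs $H$ on
$V$ with $\delta(H)\ge(a+\varepsilon)n$, w.h.p.\ $H\cup\Ffac$ is Hamiltonian.
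Let $\alpha^*_{\pan}(F)\ge\alpha^*(F)$ be the corresponding threshold for
pancyclicity.

Write $\rho_r$ for the only positive root of $x^r+rx-1$. Espuny D\'iaz and
Gir\~ao conjectured that $\alpha^*(K_r)=\rho_r$. Mao, Yuan and
Zhou~\cite{MYZ26} recently proved this in a stronger form.

\begin{theorem}[{\cite[Theorem~1.2]{MYZ26}}]\label{thm:clique}
If $r\ge2$, then $\alpha^*(K_r)=\alpha^*_{\pan}(K_r)=\rho_r$.
\end{theorem}

Our purpose is to give a simpler proof. Like the original, it is carried out
for general $F$. A \emph{path cover} of a graph $G$ is a family of disjoint
paths, single vertices included, that covers $V(G)$. Let $\pc(G)$ be the least
size of a path cover, with $\pc(\emptyset)=0$. Let $S_x\subseteq[m]$ contain
each element independently with probability $x$. Following~\cite{MYZ26}, define
$\tau_{\pc}(F)$ as the solution in $(0,1)$ of
\[
        \E\,\pc(F-S_x)=mx;
\]
Proposition~\ref{prop:parameter} shows that there is exactly one.

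\begin{theorem}\label{thm:general}
Every connected graph $F$ with at least two vertices satisfies
\[
        \alpha^*(F)=\alpha^*_{\pan}(F)=\tau_{\pc}(F).
\]
\end{theorem}

In~\cite[Theorem~1.3]{MYZ26} the two thresholds are placed between
$\tau_{\pc}(F)$ and a second parameter $\tau_{\ind}(F)$, defined in the same
way from the independence number. These bounds meet only when $F$ is complete,
and the remaining cases are posed as~\cite[Question~6.2]{MYZ26}.
Theorem~\ref{thm:general} implies those bounds and answers the question.

The upper bound is proved as follows. We chain edges from the first few copies
of $F$ into a short cycle $C$, which already yields all short cycle lengths.
We then cover the other vertices by paths, taking the copies of $F$ in batches.
Each new vertex is used, if possible, to join two existing paths. If there are
more paths than vertices in the batch, then some path end $v$ sees all its
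neighbours in the batch used in this way. The minimum degree of $H$, applied to
this one vertex, shows that the batch removes more paths than it creates. So
few paths remain at the end, and each of them can be inserted into an edge
of~$C$.

The proof in~\cite{MYZ26} bounds the independence number and the connectivity
of the perturbed graph, and then invokes a Chv\'atal--Erd\H{o}s type theorem of
Faudree et al.~\cite{FFGJM10}. This is done conditionally on each long initial
segment of the random ordering, and short cycles need a separate probabilistic
argument. Here none of these steps is needed, nor is $\tau_{\ind}(F)$. One
concentration estimate serves both bounds, and the rest is deterministic.

Several ingredients come from earlier work. The lower bound is that
of~\cite{DG23,MYZ26}, reproved for completeness, and
Proposition~\ref{prop:parameter} and Lemma~\ref{lem:concentration} are variants
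of statements in~\cite{MYZ26}. The cycle $C$ is essentially the absorbing path
of~\cite{DG23}, an instance of the method of R\"odl, Ruci\'nski and
Szemer\'edi~\cite{RRS06}; we let it absorb whole paths. Joining paths at their
ends is classical~\cite{GM60}, and growing paths through the parts of a random
partition is also a known device (see, e.g.,~\cite{FKL17}). The new step is
Lemma~\ref{lem:merge}.

Section~\ref{sec:parameter} treats $\tau_{\pc}(F)$ and derives
Theorem~\ref{thm:clique}, and Section~\ref{sec:random} contains the
concentration estimate. The two halves of Theorem~\ref{thm:general} occupy
Sections~\ref{sec:lower} and~\ref{sec:upper}, and Section~\ref{sec:concluding}
gives an example and a question.

\section{The parameter}\label{sec:parameter}

The \emph{surplus} of a set $A$ in a graph $J$ is
\[
        \sigma_J(A):=|A\cap V(J)|-\pc(J-A).
\]
It is additive over the components of $J$. Put
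$\Delta_F(x):=\E\,\sigma_F(S_x)=mx-\E\,\pc(F-S_x)$, a polynomial in $x$.

\begin{proposition}\label{prop:parameter}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $A\subseteq B$, then $\sigma_J(A)\le\sigma_J(B)$ for every graph $J$.
\item On $[0,1]$, the polynomial $\Delta_F$ is strictly increasing and has
exactly one zero $\tau_{\pc}(F)$. This zero lies in $(0,1/2]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Removing a vertex from a path leaves at most two paths. So adding a new vertex
of $J$ to $A$ raises $|A\cap V(J)|$ by one and $\pc(J-A)$ by at most one, which
proves~(i).

For $x\le y$ we can couple $S_x$ and $S_y$ so that $S_x\subseteq S_y$. Hence
$\Delta_F$ is non-decreasing by~(i). We have $\Delta_F(0)=-\pc(F)<0$, while
$\pc(F-S)\le m-|S|$ gives $\Delta_F(1/2)\ge0$. A non-constant polynomial is not
constant on any interval, and (ii) follows.
\end{proof}

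\begin{proof}[Proof of Theorem~\ref{thm:clique}, assuming Theorem~\ref{thm:general}]
The value of $\pc(K_r-S)$ is $0$ if $S=[r]$ and $1$ otherwise. Thus
$\Delta_{K_r}(x)=rx-(1-x^r)$, and so $\tau_{\pc}(K_r)=\rho_r$.
\end{proof}

Theorem~\ref{thm:general} also gives the bound
$\alpha^*_{\pan}(F)\le\tau_{\ind}(F)$ of~\cite{MYZ26}. There
$t=\tau_{\ind}(F)\in(0,1)$ is defined by $\E\,\ind(F-S_t)=mt$, where $\ind$ is
the independence number. Taking one end of each path in a minimum path cover
gives an independent set, so $\pc\le\ind$. Hence $\Delta_F(t)\ge0$, that is,
$t\ge\tau_{\pc}(F)$.

\section{Random \texorpdfstring{$F$}{F}-factors}\label{sec:random}

The only result we quote is the Azuma--Hoeffding inequality for the martingale
that reveals a random ordering one entry at a time (see~\cite{McD98}).

\begin{lemma}\label{lem:azuma}
Let $X$ be a real function of a uniformly random ordering of $n$ elements. If
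no transposition changes $X$ by more than $c>0$, then for all $t>0$,
\[
        \Prob(|X-\E X|\ge t)\le2\exp\bigl(-t^2/(2c^2n)\bigr).
\]
\end{lemma}

Relabelling $F$ does not affect the distribution of $\Ffac$, so we assume that
the vertices $1$ and $2$ are adjacent in $F$. Let $u_i$ and $w_i$ be the first
two vertices of the $i$th block. The edges $e_i:=u_iw_i$ then form a matching
in $\Ffac$. For $I\subseteq[n/m]$, write $\Ffac_I:=\bigcup_{i\in I}F_i$.

\begin{lemma}\label{lem:concentration}
Fix $A,B\subseteq V$ and $I\subseteq[n/m]$, and let $L$ count the $i\in I$ with
$u_i\in A$ and $w_i\in B$. With probability $1-\exp(-\Omega(n^{1/3}))$, where
the implicit constant depends only on $m$,
\[
 \left|\sigma_{\Ffac_I}(A)-\Delta_F\Bigl(\frac{|A|}{n}\Bigr)|I|\right|\le n^{2/3}
 \qquad\text{and}\qquad
 \left|L-\frac{|A||B|}{n^2}|I|\right|\le n^{2/3}.
\]
\end{lemma}

\begin{proof}
For $z\in V^m$, let $f(z):=\sigma_F(\{j:z_j\in A\})$, and let $g(z)$ be the
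indicator that $z_1\in A$ and $z_2\in B$. Both functions take values in
$[-m,m]$. Their sums over the blocks indexed by $I$ are $\sigma_{\Ffac_I}(A)$
and $L$, respectively.

For uniformly random $z\in V^m$, the means of $f$ and $g$ are $\Delta_F(|A|/n)$
and $|A||B|/n^2$. Each block is distributed as $z$ conditioned on having
distinct entries, an event of probability $1-O(1/n)$. So the expectations of
the two sums are within $O(1)$ of the stated values. A transposition alters at
most two blocks, and we may apply Lemma~\ref{lem:azuma} with $c=4m$ and
$t=n^{2/3}/2$.
\end{proof}

\section{The lower bound}\label{sec:lower}

\begin{proof}[Proof that $\alpha^*(F)\ge\tau_{\pc}(F)$]
Let $0<x<\tau_{\pc}(F)$, fix $A\subseteq V$ of size $\lfloor xn\rfloor$, and
let $H$ be the complete bipartite graph between $A$ and $V\setminus A$. As
$x<1/2$, we have $\delta(H)=\lfloor xn\rfloor$. A Hamilton cycle of
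$H\cup\Ffac$ would, after the removal of $A$, give a path cover of $\Ffac-A$ of
size at most $|A|$. This would mean that $\sigma_\Ffac(A)\ge0$. But by
Lemma~\ref{lem:concentration} with $I=[n/m]$, w.h.p.
\[
        \sigma_\Ffac(A)=(\Delta_F(x)+o(1))\,n/m<0.
\]
So $\alpha^*(F)\ge x$ for every such $x$.
\end{proof}

\section{The upper bound}\label{sec:upper}

Fix $a$ with $\tau_{\pc}(F)<a<1$, and put $\eta:=\Delta_F(a)/2>0$. Let $H$ be a
graph on $V$ with $\delta(H)\ge an$, let $G:=H\cup\Ffac$, and assume that $n$
is large. We shall use three scales,
\[
        s:=\lceil n^{0.7}\rceil,\qquad
        q:=\lceil n^{0.8}\rceil,\qquad
        p:=\lceil n^{0.9}\rceil.
\]
For vertices $x$ and $y$, possibly equal, call $e_i$ a \emph{link} for $(x,y)$
if $xu_i$ and $yw_i$ are edges of $H$. Apply Lemma~\ref{lem:concentration} with
$A=N_H(x)$ and $B=N_H(y)$, and take a union bound over at most $n^4$ choices.
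Since $n^{2/3}=o(s)$ and $\Delta_F$ is increasing, w.h.p.\ the following hold
for all $x,y\in V$ and all intervals $I\subseteq[n/m]$ with $|I|\ge s$.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item\label{P1} At least $a^2|I|/2$ of the edges $e_i$ with $i\in I$ are links
for $(x,y)$.
\item\label{P2} $\sigma_{\Ffac_I}(N_H(x))\ge\eta|I|$.
\end{enumerate}
For the rest of the section, fix an ordering with these two properties.

\subsection{Short cycles}

\begin{lemma}\label{lem:short}
The graph $G$ has a cycle $C$ of length $4q$ that contains the edges
$e_1,\ldots,e_q$ and has all its vertices in $\Ffac_{[p]}$. It also has cycles
of all lengths $3\le\ell\le4q$.
\end{lemma}

\begin{proof}
By~\ref{P1}, every pair has at least $a^2(p-q)/2>q$ links among
$e_{q+1},\ldots,e_p$. From these edges we can therefore choose greedily
distinct links $e_{j_1},\ldots,e_{j_q}$ for the pairs
$(w_1,u_2),\ldots,(w_{q-1},u_q),(w_q,u_1)$. They give the cycle
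\[
 C:=u_1w_1\,u_{j_1}w_{j_1}\,u_2w_2\,u_{j_2}w_{j_2}\cdots
    u_qw_q\,u_{j_q}w_{j_q}\,u_1 .
\]
Only $q$ of the edges $e_{q+1},\ldots,e_p$ were used, so every pair still has a
link disjoint from $C$. Given $3\le\ell\le4q$, take a subpath of $C$ with
$\ell-2$ vertices. Such a link for its two ends, which coincide if $\ell=3$,
closes it into a cycle of length $\ell$.
\end{proof}

\subsection{Long cycles}

The next lemma describes what one batch of new vertices does to a path cover.
It holds in any graph $G$.

\begin{lemma}\label{lem:merge}
Let $J$ be a subgraph of $G$ with vertex set $U$, and suppose that
$\sigma_J(N_G(v))\ge d$ for all $v\in V(G)$. Then every
$W\subseteq V(G)\setminus U$ satisfies
\[
        \pc(G[W\cup U])\le\max\{2|U|,\ \pc(G[W])-d\}.
\]
\end{lemma}

\begin{proof}
Start with a path cover of $G[W]$ of size $k:=\pc(G[W])$. If $k\le|U|$, add the
vertices of $U$ as one-vertex paths, and we are done. So let $k>|U|$.

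As long as some unused vertex of $U$ is adjacent to ends of two different
paths, use it to join these two paths into one. Let $A\subseteq U$ be the set
of vertices used when this stops. There are now $k-|A|>|U\setminus A|$ paths,
and each vertex of $U\setminus A$ is adjacent to ends of at most one of them.
Hence some path has an end $v$ with no neighbour in $U\setminus A$. Thus
$N_G(v)\cap U\subseteq A$, and Proposition~\ref{prop:parameter}(i) gives
$\sigma_J(A)\ge\sigma_J(N_G(v))\ge d$. Adding a minimum path cover of $J-A$, we
obtain a path cover of $G[W\cup U]$ of size
\[
        k-|A|+\pc(J-A)=k-\sigma_J(A)\le k-d. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:cover}
The cycle $C$ of Lemma~\ref{lem:short} satisfies $\pc(G-V(C))\le4ms$.
\end{lemma}

\begin{proof}
Split $\{p+1,\ldots,n/m\}$ into intervals $I_1,\ldots,I_t$ of sizes between $s$
and $2s$. Put $W_0:=V(\Ffac_{[p]})\setminus V(C)$ and
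$W_j:=W_{j-1}\cup V(\Ffac_{I_j})$, so that $W_t=V\setminus V(C)$. Write
$k_j:=\pc(G[W_j])$; then $k_0\le|W_0|\le mp$. Since $N_G(v)\supseteq N_H(v)$,
property~\ref{P2} and Proposition~\ref{prop:parameter}(i) allow us to apply
Lemma~\ref{lem:merge} with $J=\Ffac_{I_j}$ and $d=\eta|I_j|$. This gives
\[
        k_j\le\max\{4ms,\ k_{j-1}-\eta|I_j|\}\qquad(1\le j\le t).
\]
By induction, $k_t\le\max\{4ms,\ mp-\eta(n/m-p)\}$. The second term is negative
because $p=o(n)$.
\end{proof}

\begin{proof}[Proof that $\alpha^*_{\pan}(F)\le\tau_{\pc}(F)$]
Lemma~\ref{lem:short} provides all cycle lengths up to $4q$, so let
$4q<\ell\le n$. Take the path cover of $G-V(C)$ from Lemma~\ref{lem:cover}, and
delete ends of paths one at a time until exactly $\ell-4q$ vertices remain.
This leaves at most $4ms$ paths.

By~\ref{P1}, every pair has at least $a^2q/2\ge4ms$ links among the edges
$e_1,\ldots,e_q$ of $C$. So we can greedily assign to each remaining path $P$,
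with ends $x$ and $y$, its own link $e_i$ for $(x,y)$ with $i\le q$. Replacing
each assigned edge $u_iw_i$ by the path $u_i\,xPy\,w_i$ turns $C$ into a cycle
of length $\ell$. Hence $G$ is pancyclic whenever \ref{P1} and~\ref{P2} hold,
which is the case w.h.p. The bound follows because $a$ may be taken arbitrarily
close to $\tau_{\pc}(F)$.
\end{proof}

We have shown that
$\tau_{\pc}(F)\le\alpha^*(F)\le\alpha^*_{\pan}(F)\le\tau_{\pc}(F)$, and
Theorem~\ref{thm:general} is proved.

\section{Concluding remarks}\label{sec:concluding}

The connectivity of $F$ was used only to supply the edge $12$, so
Theorem~\ref{thm:general} holds for every graph $F$ with at least one edge.

As an example, let $F$ be the path $P_m$ on $m$ vertices. The path-cover number
of an induced subgraph of $P_m$ is its number of vertices minus its number of
edges. Therefore
\[
        \Delta_{P_m}(x)=mx-m(1-x)+(m-1)(1-x)^2=(m-1)x^2+2x-1,
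\]
and $\alpha^*(P_m)=\alpha^*_{\pan}(P_m)=1/(1+\sqrt m)$. For $m=2$ this is the
constant $\sqrt2-1$ of~\cite{DG23}. For $m=3$, the case singled out
in~\cite[Question~6.2]{MYZ26}, it is $(\sqrt3-1)/2$.

We have not tried to optimise the error terms, and the finer behaviour at the
threshold remains to be understood.

\begin{question}
For fixed $F$, how slowly can $h(n)$ grow if
$\delta(H)\ge\tau_{\pc}(F)n+h(n)$ is to guarantee that $H\cup\Ffac$ is
pancyclic w.h.p.?
\end{question}

\begin{thebibliography}{10}

\bibitem{BFM03}
T.~Bohman, A.~Frieze, and R.~Martin.
How many random edges make a dense graph Hamiltonian?
\emph{Random Structures Algorithms}, 22:33--42, 2003.

\bibitem{Dirac52}
G.~A. Dirac.
Some theorems on abstract graphs.
\emph{Proc. London Math. Soc. (3)}, 2:69--81, 1952.

\bibitem{DK25}
N.~Dragani\'c and P.~Keevash.
P\'osa rotation through a random permutation.
arXiv:2502.00489, 2025.

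\bibitem{DG23}
A.~Espuny D\'iaz and A.~Gir\~ao.
Hamiltonicity of graphs perturbed by a random regular graph.
\emph{Random Structures Algorithms}, 62:857--886, 2023.

\bibitem{FFGJM10}
J.~R. Faudree, R.~J. Faudree, R.~J. Gould, M.~S. Jacobson, and C.~Magnant.
Chv\'atal--Erd\H{o}s type theorems.
\emph{Discuss. Math. Graph Theory}, 30:245--256, 2010.

\bibitem{FKL17}
A.~Ferber, G.~Kronenberg, and E.~Long.
Packing, counting and covering Hamilton cycles in random directed graphs.
\emph{Israel J. Math.}, 220:57--87, 2017.

\bibitem{GM60}
T.~Gallai and A.~N. Milgram.
Verallgemeinerung eines graphentheoretischen Satzes von R\'edei.
\emph{Acta Sci. Math. (Szeged)}, 21:181--186, 1960.

\bibitem{MYZ26}
D.~Mao, F.~Yuan, and W.~Zhou.
Pancyclicity of graphs perturbed by a random $F$-factor.
arXiv:2606.02160, 2026.

\bibitem{McD98}
C.~McDiarmid.
Concentration.
In \emph{Probabilistic Methods for Algorithmic Discrete Mathematics},
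pages 195--248. Springer, Berlin, 1998.

\bibitem{RRS06}
V.~R\"odl, A.~Ruci\'nski, and E.~Szemer\'edi.
A Dirac-type theorem for $3$-uniform hypergraphs.
\emph{Combin. Probab. Comput.}, 15:229--251, 2006.

\end{thebibliography}

\end{document}
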